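\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,thmtools}
\usepackage[unicode]{hyperref}
\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Proposition,numberlike=thm]{prop}
\declaretheorem[name=Lemma,numberlike=thm]{lem}
\declaretheorem[name=Definition,style=definition,qed=$\blacktriangle$,numberlike=thm]{dfn}
\declaretheorem[name=Remark,style=definition,qed=$\blacktriangle$,numberlike=thm]{rem}
\numberwithin{equation}{section}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\w}{\wedge}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\cH}{\mathcal{H}}
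\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mi}{M/\langle\iota\rangle}
\newcommand{\tsum}{{\textstyle\sum}}

\begin{document}

\title{A short proof of the Joyce--Karigiannis resolution theorem by a fibrewise hyperk\"ahler quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce and Karigiannis proved that the quotient of a compact torsion-free $\Gt$-manifold by an involution has a torsion-free resolution, provided the fixed locus $L$ carries a nowhere zero harmonic $1$-form $\la$. We give a much shorter proof of their theorem.

We realize the bundle of Eguchi--Hanson spaces over $L$ as a hyperk\"ahler quotient of two copies of the normal bundle, with $\la$ prescribing the level of the moment map. This gives explicit closed forms whose torsion is already small enough for Joyce's perturbation theorem. No equation has to be solved on the fibres, no weighted spaces are used, and the resulting torsion estimate is better than the original one.
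\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Compact manifolds with holonomy $\Gt$ are found by gluing. One builds a closed $\Gt$-structure with small torsion out of simpler pieces, and then perturbs it. Joyce \cite{J96,J00} obtained the first examples by resolving flat orbifolds, and proved a general perturbation theorem for the purpose. Twisted connected sums \cite{Kov,CHNP} gave many more. Joyce and Karigiannis \cite{JK} then showed how to resolve orbifolds $\Mi$ that are not flat, by inserting an Eguchi--Hanson space at each point of the singular set $L$.

The obstacle in their setting is that the Eguchi--Hanson spaces vary along $L$. If they are inserted at length scale $t$, the obvious $\Gt$-structure has an error of size $t$ on a region of volume about $t^4$. The $L^2$ norm of the error is then about $t^3$, while Joyce's theorem requires $O(t^{7/2+\alpha})$ with $\alpha>0$. So the first order error must be removed. In \cite{JK} this is done by adjusting the tubular neighbourhood and the connection on the normal bundle $\nu$ (\S3.4 and the appendix there), and by solving an elliptic system on each Eguchi--Hanson fibre with Lockhart--McOwen theory (\S5 there). An estimate over seven regions then gives the $L^2$ bound $O(t^{32/9})$.

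We write down closed forms that have no first order error to begin with. There are three points.
\begin{enumerate}[(i)]
\item The exponential map and the Levi-Civita connection need no adjustment. This follows at once from the Jacobi equation.
\item The Eguchi--Hanson bundle is a circle quotient of a level set in $\nu\oplus\nu$. Three explicit exact forms on this level set descend to the quotient, and combine into a $3$-form and a $4$-form that are Hodge dual up to $O(t^2)$. Two of the three descend because $\la$ is closed and coclosed.
\item These forms are even functions of $\la$, and reduce to forms on $\nu$ when $\la=0$. Taylor's theorem then turns the $O(t^2)$ bound near the exceptional set into the global bound $O(t^4(t+r)^{-2})$, where $r$ is the distance to $L$. Its $L^2$ norm is $O(t^4|\log t|^{1/2})$.
\end{enumerate}
In this way we prove the whole of \cite[Theorem 1.1]{JK}:

\begin{thm}[Joyce--Karigiannis]
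\label{main}
Let $(M,\vp,g)$ be a compact torsion-free $\Gt$-manifold and $\iota\ne\mathrm{id}$ an involution of $M$ with $\iota^*\vp=\vp$. Assume that its fixed set $L$, a compact associative $3$-fold, is nonempty and carries a nowhere zero $1$-form $\la$ that is closed and coclosed for $g|_L$. Then the following hold.
\begin{enumerate}[\rm(a)]
\item The form $\la$ determines a bundle $P\to L$ of Eguchi--Hanson spaces. Gluing it into $\Mi$ along $L$ gives a compact $7$-manifold $N$ and a resolution $\pi:N\to\Mi$. The set $Q=\pi^{-1}(L)$ is a $5$-dimensional submanifold and a smooth $S^2$-bundle over $L$. Moreover $\pi_1(N)\cong\pi_1(\Mi)$ and
\[
b^k(N)=b^k(\Mi)+b^{k-2}(L).
\]
\item For some $t_0>0$ there are torsion-free $\Gt$-structures $(\tilde\vp_t,\tilde g_t)$ on $N$, depending smoothly on $t\in(0,t_0]$. As $t\to0$ they converge to $\pi^*(\vp,g)$ uniformly on compact subsets of $N\setminus Q$, and the restriction of $t^{-2}\tilde g_t$ to $\pi^{-1}(x)$ converges, uniformly in $x\in L$, to a round metric of area $\pi|\la_x|$.
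\item The holonomy of $\tilde g_t$ equals $\Gt$ exactly when $\pi_1(\Mi)$ is finite.
\end{enumerate}
\end{thm}

The one substantial result we quote is Joyce's general perturbation theorem from \cite{J00}, which is also the last step in \cite{JK}. We use no result proved in \cite{JK}. We do keep the outline of that paper: the manifold $N$, the use of a closed $3$-form together with a closed $4$-form, and gluing by cutting off primitives.

Several of our ingredients have appeared before. The quotient description of the Eguchi--Hanson space is classical \cite{HKLR,Kr}. The idea that a well chosen connection on a bundle of hyperk\"ahler $4$-manifolds removes the leading torsion comes from Donaldson's adiabatic limit \cite{Don}. Barbosa \cite{Bar} combined it with Kronheimer's family to construct closed $\Gt$-structures on ALE fibrations. Closest to the present paper is the work of Majewski \cite{Maj}, who uses Kronheimer's family to resolve $\mathrm{Spin}(7)$-orbifolds and recovers the Joyce--Karigiannis theory by dimensional reduction. That approach covers more singularities, but rests on a separately developed uniform elliptic theory in weighted H\"older spaces and on the vanishing of an obstruction map. The identity \eqref{split} below can be found in Langlais--Majewski \cite[\S2.1]{LM}, and Mart\'in-Merch\'an \cite{MM} works with the exponential map to resolve closed $\Gt$-orbifolds. What we add is the explicit closed $4$-form of Lemma \ref{lemC} and the parity argument of \S\ref{s53}. With these, the quotient construction can be fed directly into Joyce's theorem.

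Background is collected in \S\ref{s2}. Points (i), (ii) and (iii) occupy \S\ref{s3}, \S\ref{s4} and \S\ref{s5} respectively, and Theorem \ref{main} is proved in \S\ref{s54}. We end with two questions in \S\ref{s6}.

\smallskip
\noindent{\bf Notation.} We take $M$ to be connected, but $L$ may be disconnected. Interior product is written $\hook$. Sums $\sum$ run over $i=1,2,3$, and in them $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. We write $e_1,e_2,e_3$ for a local oriented orthonormal coframe of $L$, and $*e_i=e_j\w e_k$. Pullbacks from $L$ are left implicit. On a fibre bundle over $L$, let $\cH^q$ be the ideal of forms that at each point are sums of terms with at least $q$ factors from $T^*L$. Thus $\dd\cH^q\subset\cH^q$ and $\cH^4=0$. The letter $c$ denotes positive constants independent of $t$.

\smallskip
\noindent{\bf Convention.} Our signs for $\Gt$-structures agree with \cite{JK}.

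\section{Background material}
\label{s2}

\subsection{\texorpdfstring{Positive $3$-forms}{Positive 3-forms}}

Everything in this subsection is in \cite[Chapter 10]{J00}. Let $V$ be a Euclidean $4$-space with orthogonal complex structures $I_1,I_2,I_3=I_1I_2$. Put $\om_i=\langle I_i\cdot,\cdot\rangle$, so that $\vol_V=\frac12\om_i\w\om_i$ for each $i$. A $3$-form $\vp$ on a $7$-manifold is \emph{positive}, or a \emph{$\Gt$-structure}, if it is pointwise isomorphic to the first of the following forms on $\RR^3\oplus V$:
\begin{equation}
\label{model}
\vp=e_1\w e_2\w e_3-\tsum e_i\w\om_i,\qquad
\Theta(\vp)=\vol_V-\tsum {*e_i}\w\om_i .
\end{equation}
Positivity is an open condition. A positive form determines a metric, which in \eqref{model} is the product metric, and a Hodge dual $\Theta(\vp)=*\vp$. The map $\Theta$ is pointwise and smooth, commutes with diffeomorphisms, and satisfies $\Theta(a^3\vp)=a^4\Theta(\vp)$ for $a>0$. For a small $3$-form $\xi$ with components $\xi_1,\xi_7,\xi_{27}$ under $\Gt$,
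\[
\Theta(\vp+\xi)=\Theta(\vp)+*\bigl(\tfrac43\xi_1+\xi_7-\xi_{27}\bigr)+F_\vp(\xi),
\]
where $F_\vp$ and its derivative vanish at $\xi=0$.

The structure is \emph{torsion-free} when $\dd\vp=0$ and $\dd\Theta(\vp)=0$, or equivalently when $\vp$ is parallel. On a compact manifold the holonomy is then $\Gt$ if and only if the fundamental group is finite \cite[Proposition 10.2.2]{J00}.

\subsection{Joyce's perturbation theorem}

\begin{thm}[Joyce]
\label{joyce}
Given $\alpha,c_1>0$ there are $t_0,c_2>0$ with the following property. Let $0<t\le t_0$. On a compact $7$-manifold let $\vp$ be a closed positive $3$-form and $\psi$ a closed $4$-form, and put $E=\Theta(\vp)-\psi$. Suppose that, in the metric of $\vp$,
\begin{gather*}
\|E\|_{C^0}\le c_1t^\alpha,\qquad \|E\|_{L^2}\le c_1t^{7/2+\alpha},\qquad \|\dd E\|_{L^{14}}\le c_1t^{\alpha-1/2},\\
\mathrm{inj}\ge t/c_1,\qquad \|\mathrm{Rm}\|_{C^0}\le c_1t^{-2}.
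\end{gather*}
Then there is a smooth exact $3$-form $\xi$ with $\|\xi\|_{C^0}\le c_2t^\alpha$ such that $\vp+\xi$ is a torsion-free $\Gt$-structure. It satisfies
\begin{equation}
\label{jeq}
\dd\bigl(*\xi-S(\xi)\bigr)=0,\quad\text{where}\quad S(\xi)=(1+f)E+F_\vp(\xi),\quad f\vp=\tfrac73\xi_1 .
\end{equation}
\end{thm}

For $\alpha=\frac12$ this is \cite[Theorem 11.6.1]{J00}, stated there in terms of the $3$-form $*E$. Equation \eqref{jeq} is the one solved in its proof; see Theorem 10.3.7 and Theorem G2 of \S11.6 there, where $F$ has the opposite sign. The general case reduces to this one on multiplying all lengths by $t^{2\alpha-1}$ and replacing $t$ by $t^{2\alpha}$.

We need \eqref{jeq} only for the following routine supplement. Continuous dependence on parameters is treated in \cite[\S6]{CGH}.

\begin{lem}
\label{smooth}
Suppose that $\vp_t,\psi_t$ are defined on a fixed manifold, depend smoothly on $t$, and satisfy the hypotheses of Theorem \ref{joyce} with fixed $\alpha,c_1$ for all small $t>0$. Then the forms $\xi_t$ depend smoothly on $t$ for small $t>0$.
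\end{lem}

\begin{proof}
There is a universal $\delta>0$ such that the pointwise derivative of $S$ satisfies $|S'(\xi)|\le\frac12$ when $|E|,|\xi|<\delta$. These bounds hold for $E_t,\xi_t$ when $t$ is small.

Let $U:\Lambda^3\to\Lambda^4$ be a bundle map with $|U|\le\frac12$. If $\beta$ is exact and $\dd(*\beta-U\beta)=0$, then Stokes' theorem gives $\|\beta\|_{L^2}^2=\int\beta\w U\beta\le\frac12\|\beta\|^2_{L^2}$, so $\beta=0$. Applied to a difference of two solutions, this shows that $\xi_t$ is the only exact solution of \eqref{jeq} with $|\xi|<\delta$.

It also shows that the operators $\beta\mapsto\dd(*\beta-sS'(\xi_t)\beta)$ for $0\le s\le1$, from exact $3$-forms of class $C^{l+1,1/2}$ to exact $5$-forms of class $C^{l,1/2}$, are injective. Taken together with $\beta\mapsto\dd\beta$ they have injective symbol, by the pointwise version of the same argument. So they have closed range by the Schauder estimates, and their index is independent of $s$. At $s=0$ we have an isomorphism by Hodge theory, hence also at $s=1$. The implicit function theorem now continues $\xi_t$ to a smooth curve of $C^{l+1,1/2}$ solutions for nearby parameters, and by uniqueness this curve is the given family. As $l$ is arbitrary, the lemma follows.
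\end{proof}

\section{\texorpdfstring{Closed forms on the normal bundle $\nu$}{Closed forms on the normal bundle}}
\label{s3}

From now on $M,\vp,g,\iota,L,\la$ are as in Theorem \ref{main}. The fixed set $L$ is associative by \cite[Proposition 10.8.1]{J00}. So each coframe $e_i$ determines $I_i$ and $\om_i$ on the normal bundle $\nu$ such that \eqref{model} holds on $TM|_L=TL\oplus\nu$. Rotating the $e_i$ rotates the $I_i$ in the same way. As $L$ is the fixed set of an isometry it is totally geodesic, so the Levi-Civita connection preserves $TL$ and $\nu$.

Let $r$ be the distance to $L$. For small $R>0$ the exponential map identifies $\{y\in\nu:|y|<3R\}$ with $\{r<3R\}\subset M$, so that $r=|y|$ and $\iota(y)=-y$. We write $m_\si(y)=\si y$, and use $y$ also for the Euler vector field.

The connection gives a projection $Dy$ of $T\nu$ onto the tangent spaces of the fibres. Through it we regard forms on the fibres, such as $\om_i$ and $\vol_\nu$, as forms on the total space. To differentiate them over a point $x\in L$ we use \emph{synchronous frames}, that is, orthonormal frames of $T^*L$ and $\nu$ parallel along the geodesics of $L$ from $x$. In these frames the $I_i$ are constant matrices, because $\vp$ is parallel, and $Dy=\dd y+\Gamma y$ with $\Gamma(x)=0$. So at every point of the fibre over $x$,
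\begin{equation}
\label{rule}
\dd e_i=0,\qquad Dy=\dd y,\qquad \dd(Dy)=\Omega y,
\end{equation}
where $\Omega$ is the curvature $2$-form of $\nu$. In other words, we may differentiate as on a product, up to terms containing a factor $\Omega y$. Such terms lie in $\cH^2$. The same rule holds on $\nu\oplus\nu$.

Define forms on $\nu$, independent of the coframe, by
\[
A_0=\tfrac12\tsum e_i\w(y\hook\om_i),\qquad
B_0=\tfrac12\tsum {*e_i}\w(y\hook\om_i),\qquad
C_0=\tfrac14\,y\hook\vol_\nu .
\]

\begin{lem}
\label{tube}
On $\{r<3R\}$ there are smooth $\iota$-invariant forms $\eta,\zeta$ of size $O(r^3)$ with
\[
\vp=\vol_L+\dd(A_0+\eta),\qquad \Theta(\vp)=\dd(C_0-B_0+\zeta).
\]
\end{lem}

\begin{proof}
Take a tangent vector to $\nu$ at $y$ with horizontal part $\dot x$ and vertical part $\dot y$. Its image under $\exp$ is $Y(1)$, where $Y$ is a Jacobi field along $s\mapsto\exp(sy)$. Since $L$ is totally geodesic, $Y(0)=\dot x$ and $Y'(0)=\dot y$. The Jacobi equation gives $|Y''|\le cr^2|Y|$, so $Y(1)$ is the parallel translate of $\dot x+\dot y$ up to a relative error $O(r^2)$. As $\vp$ and $\Theta(\vp)$ are parallel,
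\[
\vp=\vol_L-\tsum e_i\w\om_i+O(r^2),\qquad
\Theta(\vp)=\vol_\nu-\tsum{*e_i}\w\om_i+O(r^2).
\]
By \eqref{rule} the forms $\dd A_0$, $\dd B_0$, $\dd C_0$ equal $-\sum e_i\w\om_i$, $\sum{*e_i}\w\om_i$, $\vol_\nu$, up to curvature terms that are quadratic in $y$. Hence $\vp-\vol_L-\dd A_0$ and $\Theta(\vp)-\dd(C_0-B_0)$ are closed, $\iota$-invariant and $O(r^2)$. Any such form $h$ has the smooth invariant primitive $\int_0^1s^{-1}m_s^*(y\hook h)\,\dd s$, which is $O(r^3)$.
\end{proof}

\section{\texorpdfstring{Closed forms on the Eguchi--Hanson bundle $P$}{Closed forms on the Eguchi-Hanson bundle P}}
\label{s4}

\subsection{\texorpdfstring{A circle action on $\nu\oplus\nu$}{A circle action}}
\label{s41}

Let $W=\nu\oplus\nu$, with points and Euler field $w=(u,v)$. The $I_i$ act diagonally on $W$, and we again write $\om_i=\langle I_i\cdot,\cdot\rangle$. The map $J(u,v)=(-v,u)$ commutes with the $I_i$ and generates a circle action. In this subsection we work on a single fibre $W_x\setminus0\cong\RR^8\setminus0$. Put
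\[
K=Jw,\quad K_i=I_iJw,\quad \rho=|w|^2,\quad \theta=\rho^{-1}\langle K,\cdot\rangle,\quad \mu_i=\langle I_iu,v\rangle .
\]
Then $\dd\mu_i=K\hook\om_i=\langle K_i,\cdot\rangle$, so $(\mu_1,\mu_2,\mu_3)$ is the hyperk\"ahler moment map. The vectors $K,K_1,K_2,K_3$ are orthogonal, with squared length $\rho$. Their span and its orthogonal complement $V$ are both preserved by the $I_i$. Let $\hat g$ and $\hat\om_i$ be the metric and the forms $\om_i$ composed with orthogonal projection to $V$, and put $\hvol=\frac12\hat\om_i\w\hat\om_i$, which is the same for each $i$. Evaluating on $K,K_1,K_2,K_3$ gives
\begin{equation}
\label{split}
\om_i=\hat\om_i+\theta\w\dd\mu_i+\rho^{-1}\dd\mu_j\w\dd\mu_k .
\end{equation}

The form $\hvol$ is not closed. The next lemma supplies an exact form that is close enough to it. Let $\cM$ be the ideal of forms generated by $\dd\mu_1,\dd\mu_2,\dd\mu_3$, and $\cM^q$ its $q$th power.

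\begin{lem}
\label{lemC}
Let $\Psi=\hvol+\rho^{-1}\sum\dd\mu_j\w\dd\mu_k\w\hat\om_i$ and $C=\frac14\,w\hook\Psi$. Then $\dd C-\hvol\in\cM^2$.
\end{lem}

\begin{proof}
We first compute the $5$-form $\dd\hvol$. Since $\hvol$ is circle-invariant and is annihilated by $K$ and the $K_i$, Cartan's formula gives $K\hook\dd\hvol=0$ and $K_i\hook\dd\hvol=\mathcal L_{K_i}\hvol$. As $V$ has rank $4$, every component of $\dd\hvol$ contains at least one factor $\dd\mu_i$.

The components with exactly one such factor vanish. Indeed $\hvol$ has constant length, so $(\mathcal L_{K_i}\hvol)|_V$ is $\hvol|_V$ times the trace of $\mathrm{pr}_V\circ\nabla K_i|_V=\mathrm{pr}_V\circ I_iJ|_V$. This map anticommutes with $I_j$, so its trace is zero.

For the other components we use $[K_j,K_k]=(I_kJI_jJ-I_jJI_kJ)w=2I_iw$. It gives
\[
K_k\hook K_j\hook\dd\hvol=-[K_j,K_k]\hook\hvol=-2(I_iw\hook\hat\om_i)\w\hat\om_i=2\langle\mathrm{pr}_Vw,\cdot\rangle\w\hat\om_i .
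\]
Modulo $\cM$ we have $2\langle\mathrm{pr}_Vw,\cdot\rangle\equiv\dd\rho$, since $w\perp K$, and $\hat\om_i\equiv\om_i$ by \eqref{split}. As $\dd\mu_i(K_i)=\rho$, it follows that modulo $\cM^3$,
\[
\dd\hvol\equiv\rho^{-2}\dd\rho\w\tsum\dd\mu_j\w\dd\mu_k\w\om_i=-\dd\bigl(\rho^{-1}\tsum\dd\mu_j\w\dd\mu_k\w\om_i\bigr).
\]
The ideal $\cM^3$ is preserved by $\dd$, so $\dd\Psi\in\cM^3$. Finally $\Psi$ is homogeneous of degree $4$ under dilations. Hence $\dd C=\Psi-\frac14\,w\hook\dd\Psi$, which equals $\hvol$ modulo $\cM^2$.
\end{proof}

\subsection{\texorpdfstring{The bundle $P$ as a circle quotient}{The bundle P as a circle quotient}}

Write $\la=\sum\la_ie_i$ and $I=|\la|^{-1}\sum\la_iI_i$. This is a globally defined complex structure on $\nu$.

\begin{dfn}
Let $Q\to L$ be the $S^2$-bundle of complex lines $\ell$ in $(\nu,I)$, and let $P\to Q$ be the complex line bundle with fibre $\ell\otimes\ell$ at $\ell$. The map $y\mapsto(\CC y,y\otimes y)$ identifies $(\nu\setminus0)/\{\pm1\}$ with $P\setminus Q$. So $P\to L$ is the fibrewise blow-up of $\nu/\{\pm1\}$, and its fibre is the Eguchi--Hanson space $X$, the blow-up of $\CC^2/\{\pm1\}$. The function $r$ extends continuously to $P$. For $\si>0$ the dilation $m_\si$ extends to a diffeomorphism of $P$, namely multiplication by $\si^2$ in the line bundle.
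\end{dfn}

Consider the level set
\[
Z=\{w\in W:2\mu_i(w)=\la_i\text{ for }i=1,2,3\}.
\]
It misses the zero section because $\la$ has no zeros. So it is a submanifold that submerses onto $L$, and the circle acts freely on it. For $\ep\in\RR$ define $j_\ep:\nu\setminus0\to W\setminus0$ by
\begin{equation}
\label{jdef}
j_\ep(y)=(\cosh s\cdot y,\ \sinh s\cdot Iy),\qquad\text{where}\quad \sinh2s=\ep|\la|/r^2 .
\end{equation}

\begin{lem}
\label{quot}
The map $j_1$ takes values in $Z$, and there is a diffeomorphism $Z/S^1\cong P$ over $L$ sending the orbit of $j_1(y)$ to $(\CC y,y\otimes y)$. In the quotient metric of $Z_x/S^1$, the sphere $Q_x$ is round and has area $\pi|\la_x|$.
\end{lem}

\begin{proof}
Take $e_1=\la/|\la|$, so that $I=I_1$, and put $a=u-Iv$, $b=u+Iv$. The circle acts on $a$ and $b$ with weights $-1$ and $1$, and
\[
|a|^2-|b|^2=4\mu_1,\qquad \langle I_2a,b\rangle=-2\mu_3,\qquad \langle I_3a,b\rangle=2\mu_2 .
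\]
Thus $Z=\{|a|^2-|b|^2=2|\la|,\ b\in\CC a\}$. The map $(a,b)\mapsto(\CC a,a\otimes b)$ descends to $Z/S^1\to P$. It has a smooth inverse, which sends $(\CC n,z\,n\otimes n)$ with $|n|=1$ to the orbit of $(\tau n,\tau^{-1}zn)$, where $\tau^2=|\la|+(|\la|^2+|z|^2)^{1/2}$. The point $j_1(y)$ has $(a,b)=(e^sy,e^{-s}y)$, so it lies in $Z$ and has the stated image.

The preimage of $Q_x$ is the sphere $|w|^2=|\la_x|$ in the $4$-plane $b=0$, with the Hopf action. Its quotient is a round sphere of radius $\frac12|\la_x|^{1/2}$.
\end{proof}

We now regard the tensors of \S\ref{s41} as tensors on the total space of $W\setminus0$, using the connection. Then $\hat g,\hat\om_i,\hvol$ are circle-invariant and annihilated by $K$, so their restrictions to $Z$ descend to $P$. The tangent space to a fibre of $Z$ is $\RR K\oplus V$. Hence the projection to $L$ and $\mathrm{pr}_V\circ Dw$ together identify each tangent space of $P$ with $T_xL\oplus V$. On $P_x$ the tensor $\hat g$ is the quotient metric, which is the Eguchi--Hanson metric. By \eqref{model}, for each $t>0$ we have a positive form on $P$, with metric $g|_L+t^2\hat g$, given by
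\begin{equation}
\label{phiP}
\vp^P_t=\vol_L-t^2\tsum e_i\w\hat\om_i,\qquad
\Theta(\vp^P_t)=t^4\hvol-t^2\tsum{*e_i}\w\hat\om_i .
\end{equation}

\subsection{Three exact forms and their descent}

In general the forms \eqref{phiP} are not closed. We now define closed substitutes for their terms.

\begin{dfn}
On $W\setminus0$ let
\[
A=\tfrac12\tsum e_i\w(w\hook\om_i),\qquad B=\tfrac12\tsum{*e_i}\w(w\hook\om_i),
\]
and let $C$ be as in Lemma \ref{lemC}. These do not depend on the coframe. On $\nu\setminus0$ put $A_\ep=j_\ep^*A$, $B_\ep=j_\ep^*B$ and $C_\ep=j_\ep^*C$.
\end{dfn}

For $\ep=0$ this agrees with \S\ref{s3}, because $j_0(y)=(y,0)$ and at such a point $V=\nu_x\oplus0$. Clearly $A_\ep\in\cH^1$ and $B_\ep\in\cH^2$.

The forms $A,B,C$ are invariant under the circle, which contains $-1$, so $A_\ep,B_\ep,C_\ep$ descend to $P\setminus Q$. They are also invariant under the reflection $(u,v)\mapsto(u,-v)$, which preserves $\om_i$ and $V$ and changes the sign of every $\mu_i$. This reflection exchanges $j_\ep$ and $j_{-\ep}$. Therefore
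\begin{equation}
\label{even}
A_\ep,\ B_\ep,\ C_\ep\ \text{ are smooth, \emph{even} functions of }\ep\in\RR .
\end{equation}
Since $j_\ep(\si y)=\si j_{\ep/\si^2}(y)$ and $A,B,C$ are homogeneous of degrees $2,2,4$,
\begin{equation}
\label{scale}
m_\si^*A_\ep=\si^2A_{\ep/\si^2},\qquad m_\si^*B_\ep=\si^2B_{\ep/\si^2},\qquad m_\si^*C_\ep=\si^4C_{\ep/\si^2}.
\end{equation}

The next proposition is the only place where we use that $\la$ is harmonic.

\begin{prop}
\label{key}
The forms $\dd A_1,\dd B_1,\dd C_1$ extend to smooth closed forms on $P$, and
\[
\dd A_1+\tsum e_i\w\hat\om_i\in\cH^3,\qquad
\dd B_1=\tsum{*e_i}\w\hat\om_i,\qquad
\dd C_1-\hvol\in\cH^2 .
\]
\end{prop}

\begin{proof}
Fix $x\in L$, and compute at points over $x$ in synchronous frames. By \eqref{rule} and Lemma \ref{lemC}, on $W\setminus0$ we have
\[
\dd A+\tsum e_i\w\om_i\in\cH^3,\qquad \dd B-\tsum{*e_i}\w\om_i\in\cH^4=0,\qquad \dd C-\hvol\in\cM^2+\cH^2 .
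\]
At these points $Dw=\dd w$, so the fibre form $\dd\mu_i$ of \S\ref{s41} is the full differential of the function $\mu_i$. It therefore restricts on $Z$ to $\frac12\dd\la_i\in\cH^1$. In particular $\dd C-\hvol\in\cH^2$ on $Z$.

Now substitute \eqref{split} into the first two relations and restrict to $Z$. The last term of \eqref{split} contributes elements of $\cH^3$ and of $\cH^4=0$ respectively. The terms containing $\theta$ drop out, because at $x$
\[
\tsum\dd\la_i\w e_i=\dd\la=0,\qquad \tsum\dd\la_i\w{*e_i}=\dd{*\la}=0 .
\]
So on $Z$ we have $\dd A+\sum e_i\w\hat\om_i\in\cH^3$ and $\dd B=\sum{*e_i}\w\hat\om_i$.

These formulae show that $K$ annihilates $\dd A|_Z$ and $\dd B|_Z$. It annihilates $\Psi$, and hence $C$. All these forms are circle-invariant, so $\dd A,\dd B,\dd C$ descend from $Z$ to smooth closed forms on $P$ satisfying the stated relations. By Lemma \ref{quot} they equal $\dd A_1,\dd B_1,\dd C_1$ on $P\setminus Q$.
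\end{proof}

\begin{rem}
To compare with \cite{JK}, take $e_1=\la/|\la|$ and substitute \eqref{jdef} into $A$. This gives
\[
A_\ep-A_0=\sinh^2\!s\,\Bigl(e_1\w(y\hook\om_1)+\tfrac12\tsum e_i\w\om_i\bigl(Iy,(\nabla I)y\bigr)\Bigr).
\]
The first term produces the usual Eguchi--Hanson K\"ahler form. The second is a horizontal $2$-form decaying like $r^{-2}$. It is a correction of the kind that \cite[Theorem 5.1]{JK} obtains by inverting the Laplacian on each fibre. We will not need this formula.
\end{rem}

\section{\texorpdfstring{Torsion-free $\Gt$-structures on $N$}{Torsion-free G2-structures on N}}
\label{s5}

\subsection{\texorpdfstring{The manifold $N$ and its topology}{The manifold N and its topology}}
\label{s51}

Let $N$ be the union of $(M\setminus L)/\langle\iota\rangle$ and $\{r<3R\}\subset P$, identified along $\{0<r<3R\}$. It is a compact $7$-manifold containing $Q$. Define $\pi:N\to\Mi$ to be the identity off $Q$ and the bundle projection $Q\to L$ on $Q$. We regard $r$ as a function on $N$.

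\begin{prop}
\label{top}
We have $\pi_1(N)\cong\pi_1(\Mi)$ and $b^k(N)=b^k(\Mi)+b^{k-2}(L)$.
\end{prop}

\begin{proof}
The sets $\{r<R\}$ in $N$ and in $\Mi$ deformation retract to $Q$ and $L$. As $Q\to L$ has fibre $S^2$, the map $\pi$ induces an isomorphism on the fundamental group of each component of these sets. It is a homeomorphism on $\{r>0\}$, so van Kampen's theorem gives the first claim.

Next, with real coefficients, $\pi^*:H^*(\Mi,L)\to H^*(N,Q)$ is an isomorphism. The sequences of the two pairs therefore combine into an exact sequence
\[
\cdots\to H^k(\Mi)\to H^k(N)\oplus H^k(L)\to H^k(Q)\to H^{k+1}(\Mi)\to\cdots .
\]
The Euler class $e$ of $P\to Q$ is nonzero on each sphere $Q_x$. So $H^k(Q)=H^k(L)\oplus e\cdot H^{k-2}(L)$ by the Leray--Hirsch theorem. Every class $e\cdot\beta$ is the restriction of a class on $N$, namely the Thom class of $Q$ times $\beta$. Hence the map to $H^k(Q)$ is onto for all $k$, and counting dimensions gives the second claim.
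\end{proof}

\subsection{\texorpdfstring{The closed forms $\vp_t$ and $\psi_t$}{The glued closed forms}}

\begin{dfn}
Fix a smooth function $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Write $G_\ep=C_\ep-B_\ep$. For $0<t<R/2$, define on $\{0<r<3R\}$
\begin{equation}
\label{glue}
\begin{aligned}
\vp_t&=\vol_L+\dd\bigl[A_0+\chi(r/R)(A_{t^2}-A_0)+(1-\chi(r/t))\,\eta\bigr],\\
\psi_t&=\dd\bigl[G_0+\chi(r/R)(G_{t^2}-G_0)+(1-\chi(r/t))\,\zeta\bigr].
\end{aligned}
\end{equation}
Where $r\le t$ these are $\vol_L+\dd A_{t^2}$ and $\dd G_{t^2}$, which extend over $Q$ by \eqref{scale} and Proposition \ref{key}. Where $r\ge2R$ they are $\vp$ and $\Theta(\vp)$ by Lemma \ref{tube}, and we extend them as such. This defines closed forms $\vp_t,\psi_t$ on $N$, depending smoothly on $t$.
\end{dfn}

\subsection{The torsion estimate}
\label{s53}

\begin{prop}
\label{est}
For small $t$ the form $\vp_t$ is positive. Its metric $g_t$ and the form $E_t=\Theta(\vp_t)-\psi_t$ have the following properties.
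\begin{enumerate}[\rm(a)]
\item $|E_t|_{g_t}\le c\,t^4(t+r)^{-2}$ and $|\dd E_t|_{g_t}\le c\,t^4(t+r)^{-3}$.
\item $|\mathrm{Rm}(g_t)|\le c\,t^{-2}$ and $\mathrm{inj}(g_t)\ge t/c$. For $s\ge t$, the set $\{r\le s\}$ has volume at most $c\,s^4$.
\item $\vp_t=\vp+O(t^4)$ on compact subsets of $N\setminus Q$, and $t^{-2}g_t|_{Q_x}=\hat g|_{Q_x}+O(t^2)$ uniformly in $x\in L$.
\end{enumerate}
\end{prop}

\begin{proof}
We work in rescaled charts. Cover $L$ by finitely many compact sets, each inside a coordinate patch over which $(\nu,I)$ is unitarily trivialized. Over the patch $P$ is then a product with fibre $X$. For $x_0$ in one of the compact sets put
\[
T_\si(x,y)=(x_0+\si x,\,y),\qquad \Phi_\si=m_\si\circ T_\si\qquad(x\in\RR^3,\ |x|\le1,\ y\in X).
\]
Choose $\si_0\in(0,R/2]$ so that these are defined for $0<\si\le\si_0$. Two facts are immediate in coordinates.
\begin{itemize}
\item[(F1)] If $\beta\in\cH^q$, then $\si^{-q}T_\si^*\beta$ extends smoothly to $\si=0$.
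\item[(F2)] If $\beta$ is a smooth $p$-form near $L$ in $\nu$ and $\beta=O(r^l)$, then $\si^{-p-l}\Phi_\si^*\beta$ extends smoothly to $\si=0$ on the region $r(y)>0$.
\end{itemize}
Here smoothness is joint in $\si,x_0,x,y$ and in any parameter on which $\beta$ depends smoothly. In Steps One and Two the variables $x_0,x,y$ range over compact sets, so all bounds are uniform in them.

\smallskip
\noindent{\bf Step One: near $Q$.} Fix any $\Lambda>0$. We use $\Phi_t$ on $r(y)\le\Lambda+1$, with $t$ so small that $(\Lambda+1)t\le R$. By \eqref{scale} and \eqref{glue},
\begin{align*}
t^{-3}\Phi_t^*\vp_t&=T_t^*\bigl(t^{-3}\vol_L+t^{-1}\dd A_1\bigr)+\dd\bigl[(1-\chi(r))\,t^{-3}\Phi_t^*\eta\bigr],\\
t^{-4}\Phi_t^*\psi_t&=T_t^*\bigl(\dd C_1-t^{-2}\dd B_1\bigr)+\dd\bigl[(1-\chi(r))\,t^{-4}\Phi_t^*\zeta\bigr].
\end{align*}
By (F2) we have $\Phi_t^*\eta=O(t^5)$ and $\Phi_t^*\zeta=O(t^6)$ where $r(y)\ge1$. By (F1), the remainders in $\cH^3$ and $\cH^2$ of Proposition \ref{key} pull back under $T_t$ to $O(t^3)$ and $O(t^2)$. Comparing with \eqref{phiP}, we find that in every $C^l$ norm
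\[
t^{-3}\Phi_t^*\vp_t=t^{-3}T_t^*\vp_t^P+O(t^2),\qquad
t^{-4}\Phi_t^*\psi_t=\Theta\bigl(t^{-3}T_t^*\vp^P_t\bigr)+O(t^2).
\]
By (F1) the form $t^{-3}T_t^*\vp_t^P$ extends smoothly to $t=0$, where it is the product $\Gt$-structure on $T_{x_0}L\times P_{x_0}$. So for small $t$ the form $\vp_t$ is positive in the chart, and $t^{-4}\Phi_t^*E_t=O(t^2)$ in $C^1$. That is,
\begin{equation}
\label{inner}
|E_t|_{g_t}\le c_\Lambda t^2,\qquad |\dd E_t|_{g_t}\le c_\Lambda t\qquad\text{on }\{r\le\Lambda t\}.
\end{equation}
Restricting the metric to the exceptional sphere at $x=0$ gives the second half of (c).

\smallskip
\noindent{\bf Step Two: the neck.} Now use $\Phi_\si$ on $\frac12\le r(y)\le2$. For an independent parameter $\ka\in\RR$ put
\begin{align*}
\vp_{\si,\ka}&=\si^{-3}\Phi_\si^*\vp+\si^{-1}T_\si^*\dd(A_\ka-A_0),\\
\psi_{\si,\ka}&=\si^{-4}\Phi_\si^*\Theta(\vp)+T_\si^*\dd(C_\ka-C_0)-\si^{-2}T_\si^*\dd(B_\ka-B_0).
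\end{align*}
If $\ka=t^2/\si^2\le\frac1{16}$, then the image of the chart lies in $\{2t\le r\le R\}$, where both cutoffs are constant. In that case Lemma \ref{tube}, \eqref{scale} and \eqref{glue} give
\begin{equation}
\label{match}
\vp_{\si,\ka}=\si^{-3}\Phi_\si^*\vp_t,\qquad \psi_{\si,\ka}=\si^{-4}\Phi_\si^*\psi_t .
\end{equation}

By (F1) and (F2), both families are smooth on $(\si,\ka)\in[0,\si_0]\times\RR$. The form $\vp_{\si,0}$ is positive for all $\si\in[0,\si_0]$, since at $\si=0$ it is the constant form $\vp|_{x_0}$. By compactness there is $\ka_0\in(0,\frac1{16}]$ such that $\vp_{\si,\ka}$ is positive for $|\ka|\le\ka_0$, with metric uniformly equivalent to the Euclidean one. Thus
\[
E_{\si,\ka}=\Theta(\vp_{\si,\ka})-\psi_{\si,\ka}
\]
is smooth on $[0,\si_0]\times[-\ka_0,\ka_0]$.

This family vanishes at $\ka=0$, and it is even in $\ka$ by \eqref{even}. So $E_{\si,\ka}=\ka^2E'_{\si,\ka}$ with $E'$ smooth. Now fix $\ka\in(0,\ka_0]$ and let $\si\to0$ with $t=\ka^{1/2}\si$. Then \eqref{match}, together with \eqref{inner} for $\Lambda=2\ka^{-1/2}$, shows that $E_{\si,\ka}=O(\si^2)$. Hence $E'$ and $\partial_\si E'$ vanish at $\si=0$ for each $\ka>0$, and so for all $\ka$ by evenness and continuity. By Taylor's theorem,
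\[
E_{\si,\ka}=\si^2\ka^2E''_{\si,\ka}\qquad\text{with $E''$ smooth.}
\]

At a point with $\ka_0^{-1/2}t\le r\le\si_0$, take $\si=r$ and $\ka=t^2/r^2$. Then \eqref{match} shows that $\vp_t$ is positive there, and that
\[
|E_t|_{g_t}\le c\,\si^2\ka^2=c\,t^4r^{-2},\qquad |\dd E_t|_{g_t}\le c\,\si\ka^2=c\,t^4r^{-3}.
\]

\smallskip
\noindent{\bf Step Three: away from $Q$.} On a compact subset of $N\setminus Q$, the forms $A_{t^2}-A_0$ and $G_{t^2}-G_0$ are $O(t^4)$ in every $C^l$ norm, by \eqref{even}. Hence so are $\vp_t-\vp$, $\psi_t-\Theta(\vp)$ and $E_t$. This completes (c). Applying it to $\{r\ge\si_0/2\}$, and combining it with Step Two and with Step One for $\Lambda=\ka_0^{-1/2}$, proves positivity and (a) on all of $N$.

The three steps also give each point $p\in N$ a coordinate ball of fixed radius, centred at $p$, on which $(t+r(p))^{-2}g_t$ is uniformly equivalent to the Euclidean metric and has uniformly bounded derivatives of each order. The curvature and injectivity radius bounds follow. Finally, $m_t^*g_t$ is uniformly equivalent to $g|_L+t^2\hat g$ on the compact set $\{r\le\Lambda\}\subset P$, and $g_t$ is uniformly equivalent to $g$ on $\{r\ge\Lambda t\}$. This gives the volume bound.
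\end{proof}

\subsection{Proof of Theorem \ref{main}}
\label{s54}

Part (a) of the theorem was proved in \S\ref{s51}. For part (b), divide $N$ into $\{r\le t\}$ and $O(|\log t|)$ shells $\{s/2\le r\le s\}$ with $s=2t,4t,\ldots$. By Proposition \ref{est}(a),(b), the piece with outer radius $s$ contributes $O(t^8)$ to $\int|E_t|^2$ and $O(t^{56}s^{-38})$ to $\int|\dd E_t|^{14}$. Therefore
\[
\|E_t\|_{C^0}=O(t^2),\qquad \|E_t\|_{L^2}=O\bigl(t^4|\log t|^{1/2}\bigr),\qquad \|\dd E_t\|_{L^{14}}=O(t^{9/7}).
\]
With Proposition \ref{est}(b), this verifies the hypotheses of Theorem \ref{joyce} for any fixed $\alpha\in(0,\frac12)$. For small $t$ we obtain torsion-free $\Gt$-structures $\tilde\vp_t=\vp_t+\xi_t$ on $N$ with
\[
\|\tilde\vp_t-\vp_t\|_{C^0(g_t)}=O(t^\alpha),\qquad\text{and hence}\qquad\|\tilde g_t-g_t\|_{C^0(g_t)}=O(t^\alpha).
\]
They depend smoothly on $t$ by Lemma \ref{smooth}. The two convergence statements now follow from Proposition \ref{est}(c) and Lemma \ref{quot}. Part (c) follows from $\pi_1(N)\cong\pi_1(\Mi)$ and the holonomy criterion recalled in \S\ref{s2}. \qed

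\begin{rem}
The argument allows every exponent $\alpha<\frac12$, where \cite{JK} reaches $\alpha=\frac1{18}$. Also, replacing $\la$ by $-\la$ only composes $j_\ep$ with the reflection $(u,v)\mapsto(u,-v)$, and so leaves $N$, $\vp_t$ and $\psi_t$ unchanged. The existence proof therefore applies equally when $\la$ is defined only locally up to sign, as in \cite[\S6.6]{JK}.
\end{rem}

\section{Further questions}
\label{s6}

\begin{enumerate}[(i)]
\item For other finite subgroups of $\mathrm{SU}(2)$, Kronheimer's quotient \cite{Kr} has evident analogues of $A$ and $B$. Is there an equally explicit analogue of the form $C$ in Lemma \ref{lemC}? That would be the main step in extending this proof to other ADE singularities.
\item If $\la$ has isolated zeros, then $Z/S^1$ is still defined, and the computation in Proposition \ref{key} remains valid away from $w=0$. Can these closed forms be used in the construction of conically singular $\Gt$-manifolds proposed in \cite[\S8]{JK}?
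\end{enumerate}

\end{document}
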